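# A short proof of the Javanmard–Montanari localization theorem, with the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javanmard and Montanari analysed a semidefinite program that reconstructs $n$ random points in a $d$-dimensional cube from their distances up to a range $r$, when each squared distance is known to within $\Delta$. They bounded its worst-case error below by $c\min\{\Delta/r^4,1\}$ and above by $C(nr^d)^5\Delta/r^4$. We give an elementary, self-contained proof of both bounds under the same hypotheses. The proof also removes the factor $(nr^d)^5$, so the two bounds match.

## 1. The theorem

Let $x_1,\dots,x_n$, called *nodes*, be independent and uniform in $K=[-\frac12,\frac12]^d$. Let $X$ be the $n\times d$ matrix with these rows. A pair $ij$ is an *edge* if $|x_i-x_j|\le r$. On each edge we observe
$$\tilde d_{ij}^{\,2}=|x_i-x_j|^2+z_{ij},\qquad |z_{ij}|\le\Delta .$$
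The algorithm of Javanmard and Montanari [1] finds a solution $Q$ of
$$\text{minimize }\operatorname{Tr}Q\quad\text{subject to}\quad Q\succeq0,\quad \big|Q_{ii}+Q_{jj}-2Q_{ij}-\tilde d_{ij}^{\,2}\big|\le\Delta\ \text{ on all edges.}\tag{SDP}$$
It then keeps the $d$ largest eigenvalues of $Q$. This gives a best approximation $\hat Q=\hat X\hat X^T$ of rank at most $d$ in the Frobenius norm, and the output is $\hat X$.

Let $u$ be the all-ones vector, $L=I-uu^T/n$, and $Q_0=LXX^TL$. The error, written $d(X,\hat X)$ in [1], is
$$\operatorname{err}=n^{-2}\|Q_0-L\hat QL\|_1 ,$$
where $\|\cdot\|_1$ is the sum of the absolute values of the entries. "With high probability" means with probability tending to $1$ as $n\to\infty$, with $d$ fixed.

### Previous results

**Theorem JM** ([1, Theorem 1.1]). *Let $r\ge10\sqrt d\,(\log n/n)^{1/d}$. With high probability,*
$$\operatorname{err}\le C_1(nr^d)^5\,\Delta/r^4,$$
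*and there are admissible errors $z_{ij}$ for which $\operatorname{err}\ge C_2\min\{\Delta/r^4,1\}$. The constants $C_1,C_2>0$ depend only on $d$.*

The proof of the upper bound in [1] builds a stress matrix from overlapping cliques and estimates its condition number, using Laplacian spectral gaps, an auxiliary graph of cliques and concentration inequalities. It then compares two rigidity matrices by routing forces along random chains of hypercubes. The lower bound uses a bent configuration and an eigenvector perturbation argument.

I know of no other proof of Theorem JM and no improvement of it. Its authors state their belief that the factor $(nr^d)^5$ is an artifact [1, §3]. Ding and Qi [2, §1.3] also point to this gap, and study a different convex program. For exact distances, there is an approach through lateration graphs [3]. Later stability results concern other methods: Isomap and maximum variance unfolding [4], and sequential lateration and stress minimization [5].

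### What is new

**Theorem 1.** *Let $r\ge10\sqrt d\,(\log n/n)^{1/d}$, and put*
$$\rho=\min\{r,1\},\qquad \delta=\min\{\Delta/\rho^4,1\}.$$
*With high probability, the following hold for every $\Delta\ge0$, all admissible errors $z_{ij}$, and every solution of* (SDP).

*(a) $\operatorname{err}\le 5\cdot10^5\,d^2\,\delta$.*

*(b) If $|z_{ij}|\le\frac{11}{12}\Delta$ on all edges, for example if $z=0$, then $\operatorname{err}\ge \delta/(15000\,d)$.*

Theorem 1 implies Theorem JM, because
$$\min\{\Delta/r^4,1\}\le\delta\le (nr^d)^5\Delta/r^4 .$$
The first inequality holds since $\rho\le r$. For the second, use $nr^d\ge1$ when $r\le1$, and $(nr^d)^5\ge r^4$ when $r>1$.

The main contribution is the proof. For (a), we interpolate a feasible configuration along the segment joining two nodes. The resulting polygonal path has steps of nearly the right length, and consecutive steps are nearly equal. Its endpoints are therefore at nearly the right distance. For (b), we exhibit one feasible matrix of small trace. Neither part uses any result from [1].

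## 2. Preliminaries

**Two identities.** Expanding the squares shows that, in any Euclidean space,
$$\Big|\sum_l a_ly_l\Big|^2=-\frac12\sum_{l,m}a_la_m|y_l-y_m|^2\qquad\text{if }\sum_l a_l=0,\tag{1}$$
$$\Big|\sum_{t=1}^N v_t\Big|^2=N\sum_{t=1}^N|v_t|^2-\sum_{s<t}|v_s-v_t|^2.\tag{2}$$

**Solutions are centered.** A feasible $Q$ is the Gram matrix of some vectors $y_1,\dots,y_n$, and $Q_{ii}+Q_{jj}-2Q_{ij}=|y_i-y_j|^2$. The matrix $Q_0$ is feasible, so a solution exists by compactness.

Subtracting the mean from the $y_i$ preserves feasibility, and it lowers $\operatorname{Tr}Q=\sum|y_i|^2$ unless the mean is already zero. So every solution has $Qu=0$. Since $0\preceq\hat Q\preceq Q$, we also have $\hat Qu=0$. Hence
$$\operatorname{err}=n^{-2}\|Q_0-\hat Q\|_1 .$$

**The probabilistic input.** Put $k=\lceil8\sqrt d/\rho\rceil$. Divide $K$ into $k^d$ closed cubic *cells* of side $1/k$ and diameter $h=\sqrt d/k$. Then
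$$8\le k\le 9\sqrt d/\rho,\qquad 8h\le r .$$
With high probability:

- **(A)** every cell contains a node;
- **(B)** the sample covariance $\Sigma=X^TLX/n$ satisfies $\Sigma\succeq I/13$.

Indeed, for large $n$ we have $\rho\ge10\sqrt d(\log n/n)^{1/d}$, so $k^d\le n/\log n$. Thus (A) fails with probability at most $k^de^{-n/k^d}\le1/\log n$. For (B), the law of large numbers gives $\Sigma\to I/12$.

The rest of the proof is deterministic. Part (a) uses only (A), and part (b) uses only (B).

## 3. The upper bound

**Lemma 2.** *Assume (A). For each $p\in K$ there is $w\in\mathbb R^n$, supported on nodes within distance $3h$ of $p$, such that*
$$\sum_lw_l=1,\qquad \sum_lw_lx_l=p,\qquad \|w\|_1\le3 .$$

*Proof.* Choose a $3\times\dots\times3$ block of cells containing $p$. It has diameter $3h$. Call its center $c$.

Every point $q$ of the middle cell is a convex combination of nodes in the block. To see this, take any $\xi\in\mathbb R^d$. Choose the corner cell that lies on the upper side in the coordinates where $\xi$ is nonnegative, and on the lower side in the others. A node $x$ in that cell has $\langle\xi,x-q\rangle\ge0$, since each coordinate contributes a nonnegative term. So no hyperplane strictly separates $q$ from the nodes in the block.

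The points $q_\pm=c\pm(p-c)/3$ lie in the middle cell, and $p=2q_+-q_-$. Take $w=2w_+-w_-$, where $w_\pm$ are convex weights representing $q_\pm$. ∎

**Proposition 3.** *Assume (A). Let $y_1,\dots,y_n$ lie in any Euclidean space, and put*
$$D_{ij}=|y_i-y_j|^2-|x_i-x_j|^2 .$$
*If $|D_{ij}|\le2\Delta$ on all edges, then $|D_{ij}|\le73k^4\Delta$ for all pairs $i,j$.*

*Proof.* Suppose $a\in\mathbb R^n$ has sum zero and is supported on nodes that are pairwise within distance $r$. Applying (1) to both configurations and subtracting gives
$$\bigg|\,\Big|\sum_la_ly_l\Big|^2-\Big|\sum_la_lx_l\Big|^2\bigg|=\frac12\,|a^TDa|\le\Delta\|a\|_1^2.\tag{3}$$

Fix $i,j$ and let $p_t=x_i+\frac tk(x_j-x_i)$ for $0\le t\le k$. These points lie in $K$, and consecutive ones are at most $h$ apart. Choose weights $w^t$ for $p_t$ as in Lemma 2. At the endpoints, take the coordinate vectors $w^0=e_i$ and $w^k=e_j$. Define
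$$v_t=\sum_l\big(w^t_l-w^{t-1}_l\big)y_l\quad(1\le t\le k),\qquad\text{so that}\qquad \sum_{t=1}^kv_t=y_j-y_i .$$

For $0<t<k$, the nodes used by $w^{t-1},w^t,w^{t+1}$ are within $4h$ of $p_t$, hence pairwise within $8h\le r$. So (3) applies to all first and second differences of the weights.

A first difference $a=w^t-w^{t-1}$ has $\|a\|_1\le6$ and $\sum a_lx_l=(x_j-x_i)/k$. Therefore
$$\Big|\,|v_t|^2-|x_j-x_i|^2/k^2\Big|\le36\Delta.\tag{4}$$

A second difference $a=w^{t+1}-2w^t+w^{t-1}$ has $\|a\|_1\le12$ and $\sum a_lx_l=0$. Therefore $|v_{t+1}-v_t|\le12\sqrt\Delta$, and by the triangle inequality
$$|v_s-v_t|^2\le144k^2\Delta\qquad\text{for all }s,t.\tag{5}$$

Identity (2) now reads
$$D_{ij}=k\sum_{t=1}^k\Big(|v_t|^2-\frac{|x_j-x_i|^2}{k^2}\Big)-\sum_{s<t}|v_s-v_t|^2 .$$
By (4), (5) and $k\ge8$, we get $|D_{ij}|\le36k^2\Delta+72k^4\Delta\le73k^4\Delta$. ∎

**Proof of Theorem 1(a).** Write the solution $Q$ as the Gram matrix of centered vectors $y_i$. Feasibility and $|z_{ij}|\le\Delta$ give $|D_{ij}|\le2\Delta$ on edges, so Proposition 3 applies.

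Both $Q$ and $Q_0$ annihilate $u$, so (1) gives $Q-Q_0=-\frac12LDL$. Since $Q_0$ has rank at most $d$, we have $\|\hat Q-Q\|_F\le\|Q_0-Q\|_F$. By Cauchy–Schwarz, the triangle inequality, and the fact that $L$ is an orthogonal projection,
$$\operatorname{err}\le\frac{\|\hat Q-Q_0\|_F}{n}\le\frac{2\|Q-Q_0\|_F}{n}\le\frac{\|D\|_F}{n}\le73k^4\Delta\le5\cdot10^5\,d^2\,\frac{\Delta}{\rho^4}.$$
This proves (a) when $\Delta\le\rho^4$. Otherwise $\delta=1$. In that case, $\operatorname{Tr}\hat Q\le\operatorname{Tr}Q\le\operatorname{Tr}Q_0\le nd/4$ gives
$$\operatorname{err}\le\frac{\|\hat Q\|_F+\|Q_0\|_F}{n}\le\frac{\operatorname{Tr}\hat Q+\operatorname{Tr}Q_0}{n}\le\frac d2 .\qquad∎$$

## 4. The lower bound

**Proof of Theorem 1(b).** We may assume $\Delta>0$. Put $\kappa=\sqrt\delta\in(0,1]$.

*A feasible competitor.* As in [1], bend the cube around a cylinder. Let $s_i$ be the first coordinate of $x_i$. Form $b_i\in\mathbb R^{d+1}$ from $x_i$ by replacing $s_i$ with the pair $\kappa^{-1}(\cos\kappa s_i,\sin\kappa s_i)$. With $\theta=\kappa(s_i-s_j)\in[-1,1]$,
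$$g_{ij}:=|x_i-x_j|^2-|b_i-b_j|^2=\frac{\theta^2-2+2\cos\theta}{\kappa^2}.$$
By the alternating cosine series, the numerator lies between $\theta^4/12-\theta^6/360\ge\theta^4/13$ and $\theta^4/12$. Hence
$$\frac{\delta}{13}(s_i-s_j)^4\le g_{ij}\le\frac{\delta}{12}(s_i-s_j)^4.\tag{6}$$
On an edge, $|s_i-s_j|\le\rho$, so $0\le g_{ij}\le\Delta/12$ and $|g_{ij}+z_{ij}|\le\Delta$. The Gram matrix $Q_1$ of the centered $b_i$ is therefore feasible, and $\operatorname{Tr}\hat Q\le\operatorname{Tr}Q\le\operatorname{Tr}Q_1$.

*The loss of trace.* By (2), the trace of a centered Gram matrix is $\frac1{2n}$ times the sum of the squared distances over ordered pairs. Using (6), Cauchy–Schwarz and (B),
$$\operatorname{Tr}Q_0-\operatorname{Tr}\hat Q\ \ge\ \frac1{2n}\sum_{i,j}g_{ij}\ \ge\ \frac{n\delta}{26}\Big(\frac1{n^2}\sum_{i,j}(s_i-s_j)^2\Big)^2=\frac{n\delta}{26}(2\Sigma_{11})^2\ \ge\ \frac{2n\delta}{13^3}.$$

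*From the trace to the entries.* Let $P$ be the orthogonal projection onto the column space of $LX$, and let $\bar x$ be the mean of the nodes. By (B) and $|x_i-\bar x|\le\sqrt d$,
$$|P_{ij}|=\frac1n\big|(x_i-\bar x)^T\Sigma^{-1}(x_j-\bar x)\big|\le\frac{13d}{n}.$$
We have $PQ_0=Q_0$, and $\operatorname{Tr}(P\hat Q)\le\operatorname{Tr}\hat Q$ because $\hat Q\succeq0$. Therefore
$$\frac{2n\delta}{13^3}\le\operatorname{Tr}Q_0-\operatorname{Tr}\hat Q\le\operatorname{Tr}\big(P(Q_0-\hat Q)\big)\le\frac{13d}{n}\|Q_0-\hat Q\|_1=13\,d\,n\cdot\operatorname{err}.$$
Thus $\operatorname{err}\ge2\delta/(13^4d)\ge\delta/(15000\,d)$. ∎

## 5. Credit and comparison

Identity (1) and the double-centering formula go back to Schoenberg [6] and Young and Householder [7]. The cell-occupancy argument is standard and appears in [1, 3]. Writing a point as an affine combination of nearby samples is the idea behind locally linear embedding [8] and Singer's localization method [9]. Lemma 2 is a simple case of local polynomial reproduction [10].

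Cliques and chains along segments both occur in [1], in two separate arguments. Each second difference $a$ in Proposition 3 gives a rank-one stress matrix $aa^T$ supported on a clique. The simplification comes from using these one at a time along a single segment and combining them through (2). No global stress matrix, spectral gap or routing estimate is needed. Only one node per cell is needed for interpolation, so the degree $nr^d$ never enters.

The bending map is from [1, §7]. The argument there takes the solution of (SDP) to be the bent Gram matrix. That step does not hold as written: when $\Delta>0$ and the bent distances are the input, a slightly shrunken copy is still feasible and has smaller trace. Section 4 needs only that the bent matrix is feasible. This repairs the step and makes the eigenvector perturbation argument unnecessary.

## References

1. A. Javanmard and A. Montanari, *Localization from incomplete noisy distance measurements*, Found. Comput. Math. 13 (2013). arXiv:1103.1417.
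2. C. Ding and H.-D. Qi, *Convex optimization learning of faithful Euclidean distance representations in nonlinear dimensionality reduction*. arXiv:1406.5736.
3. D. Shamsi, N. Taheri, Z. Zhu and Y. Ye, *Conditions for correct sensor network localization using SDP relaxation*. arXiv:1010.2262.
4. E. Arias-Castro, A. Javanmard and B. Pelletier, *Perturbation bounds for Procrustes, classical scaling, and trilateration, with applications to manifold learning*. arXiv:1810.09569.
5. E. Arias-Castro and S. Vishwanath, *Stability of sequential lateration and of stress minimization in the presence of noise*. arXiv:2310.10900.
6. I. J. Schoenberg, *Remarks to Maurice Fréchet's article "Sur la définition axiomatique d'une classe d'espace distanciés vectoriellement applicable sur l'espace de Hilbert"*, Ann. of Math. 36 (1935).
7. G. Young and A. S. Householder, *Discussion of a set of points in terms of their mutual distances*, Psychometrika 3 (1938).
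8. S. T. Roweis and L. K. Saul, *Nonlinear dimensionality reduction by locally linear embedding*, Science 290 (2000).
9. A. Singer, *A remark on global positioning from local distances*, Proc. Natl. Acad. Sci. USA 105 (2008).
10. H. Wendland, *Scattered Data Approximation*, Cambridge University Press, 2005.
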